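# Counting over time: the minimax error for longitudinal data under local differential privacy, with and without interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ users holds a bit that changes at most $k$ times during $T$ periods. In every period a server must estimate the number of ones, while each user's whole history is protected by $\varepsilon$-local differential privacy (LDP). The best known upper and lower bounds on the maximal error differ by a factor of at least $\log T$. For $\varepsilon\le 1$ we determine the minimax error up to absolute constants, both for non-interactive protocols and for protocols with arbitrary interaction. The two rates coincide when users are numerous and differ when they are few. For one change per user and fixed relative accuracy, the number of users needed is of order $\log^3T$ without interaction and $\log^2T$ with it.

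**Contents.** 1 Introduction · 2 Mathematical framework · 3 Statistical procedures and main results · 4 Concluding remarks · A Preliminary results · B Proof of main results · C Proof of preliminary results

## 1 Introduction

Telemetry systems ask the same people the same question day after day. Local differential privacy lets each device randomize its answers, so that the collector need not be trusted, and it has been deployed for this purpose at Google and Microsoft [11, 5]. Repetition is the main obstacle, because independent answers can be averaged until the noise disappears. On the other hand, most personal attributes change rarely.

Erlingsson, Feldman, Mironov, Raghunathan, Talwar and Thakurta [10] formalized this situation. Each of $n$ users has a bit that changes at most $k$ times in $T$ periods, and the server must track the number of ones online. Their protocol has error linear in $k$. Ohrimenko, Wirth and Wu [18] improved the maximal error, at failure probability $\beta$, to
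$$O\Big(\frac{\log T}{\varepsilon}\sqrt{kn\log(T/\beta)}\Big).$$
They compared this with the lower bound $\Omega(\varepsilon^{-1}\sqrt{kn\log(T/k)})$ of Zhou, Wang, Chan, Fanti and Shi [19]. To our knowledge the gap between the two has remained open. Both works concern non-interactive protocols. Feedback from the server was used by Joseph, Roth, Ullman and Waggoner [14], in a stochastic model of evolving data.

Several neighbouring questions are better understood. For $k=1$ the offline problem amounts to estimating a distribution function. There, Edmonds, Nikolov and Ullman [9] showed that non-interactive protocols need $\Omega(\log^2T)$ users, and Liu, Chang and Hu [16] found the minimax integrated squared risk under interaction. With a trusted curator, the binary tree mechanism [7, 3] was recently proved optimal by Bairaktari, Dahl and Larsen [2] and by Harrison and Leeman [13]. Combined with amplification by shuffling [10], the bound of [2] points to the exponent $3/2$ of $\log T$ for non-interactive protocols with $k=1$ and many users. We do not use that route, which does not address general $k$, full interaction or few users.

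In this work we close the gap. Put $\lambda=\log(eT/k)$. We prove that the minimax error of non-interactive protocols has order
$$\min\Big\{n,\ \frac{\lambda}{\varepsilon}\sqrt{kn\log\frac T\beta}\Big\}.$$
The protocol of [18] is therefore rate-optimal in its class when, for instance, $k\le T^{0.99}$. With arbitrary interaction, the minimax error has order
$$\min\Big\{n,\ \frac{\lambda}{\varepsilon}\sqrt{kn\log\frac{\min\{T,\ k+n\varepsilon^2/\lambda^2\}}{\beta}}\Big\}.$$
Attaining this second rate requires a new protocol.

Both lower bounds follow from one information inequality. We spread a small group of changes over all time scales preceding a deadline, in the spirit of the hard instance of Cohen, Lyu, Nelson, Sarlós and Stemmer [4] for a trusted curator. The factorization of the transcript over users is standard [6, 1]. The main step is to decompose each user's likelihood ratio as a martingale in time. The matrix that then appears is Hilbert's, whose connection with triangular matrices is classical [15].

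The interactive protocol updates its estimate only at a few checkpoints, an idea that appears in [8, 14]. The difficulty is to find the checkpoints without paying for a union bound over $T$ periods. We do so by watching a few randomly chosen time scales and confirming each alert on longer and longer stretches of the past.

Section 2 sets up the model. Section 3 describes the protocols and states the results, which Section 4 discusses. Appendix A collects the tools, Appendix B proves the main results, and Appendix C proves the tools.

## 2 Mathematical framework

### 2.1 Setting and assumptions

User $i\in\{1,\dots,n\}$ holds a sequence $x_i\in\{0,1\}^T$, fixed in advance, and we set $x_i(0)=0$. There are at most $k$ periods $t$ with $x_i(t)\ne x_i(t-1)$. The quantity to be tracked is
$$a(t)=\sum_{i=1}^n x_i(t).$$
Logarithms are natural, and $c,C$ denote positive absolute constants that may vary from line to line. We write $A\asymp B$ for $cB\le A\le CB$. The following assumption holds throughout.

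**Assumption 1.** We have $1\le k\le T$, $0<\varepsilon\le1$, $0<\beta\le1/4$ and $T\ge T_0$, where $T_0$ is a sufficiently large absolute constant.

### 2.2 Problem formulation

In period $t$, user $i$ learns $x_i(t)$. The users and the server then exchange a bounded number of public messages, taken from countable sets, and the server publishes $\hat a(t)$. A user's message may depend on her data up to time $t$, on her private coins and on all earlier messages. She may speak any number of times. Let $Z_t$ be the transcript up to the end of period $t$, including the server's coins and estimates.

The protocol is **$\varepsilon$-LDP** if replacing one user's entire sequence by another admissible sequence changes the probability of each value of $Z_T$ by a factor of at most $e^\varepsilon$. It is **non-interactive** if each user's messages depend only on her own data and coins and on a public seed drawn at the start.

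Let $q_i(z\mid x)$ be the probability that user $i$, holding $x$, sends her messages in $z$ when she is shown the other messages in $z$. Since the private coins are independent,
$$\mathbb P(Z_t=z\mid x_1,\dots,x_n)=q_0(z)\prod_{i=1}^n q_i(z\mid x_i),\tag{1}$$
where $q_0$ does not depend on the data. Each factor depends on $x_i$ only through $x_i(1),\dots,x_i(t)$. Privacy gives $q_i(z\mid x)\le e^\varepsilon q_i(z\mid x')$ for every $z$ of positive probability.

A protocol **has error $E$** if, for every input,
$$\mathbb P\Big(\max_{t\le T}|\hat a(t)-a(t)|>E\Big)\le\beta .$$
We denote by $\mathcal E_{\rm int}$ the infimum of the errors of all $\varepsilon$-LDP protocols, and by $\mathcal E_{\rm ni}$ the infimum over the non-interactive ones.

## 3 Statistical procedures and main results

### 3.1 Privatization mechanisms and estimation procedures

**The tree estimator.** This is the protocol of [18] with the top of its tree removed. It relies on the following result [18, Theorem 4.4]. There is an online randomizer for sequences in $\{-1,0,1\}$ with at most $k$ nonzero entries, which answers each entry $v$ with a sign of mean $gv$. Here $g\ge c\varepsilon/\sqrt k$ is a known number, and the whole output is $\varepsilon$-differentially private.

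Let $\ell\ge0$ be the least integer with $2^\ell\ge T/k$. From her sequence $x$, a user forms $\ell+1$ streams:

- For $j<\ell$, stream $j$ lists $x(s)-x(s-2^j)$ at the multiples $s$ of $2^j$.
- Stream $\ell$ lists $x(s)$ at the multiples $s$ of $2^\ell$.

Each stream has at most $k$ nonzero entries. With $t_j=2^j\lfloor t/2^j\rfloor$, we have
$$x(t)=x(t_\ell)+\sum_{j<\ell}\big(x(t_j)-x(t_{j+1})\big).\tag{2}$$
Each term is either void (when $t_\ell=0$ or $t_j=t_{j+1}$) or an entry of the corresponding stream. The user announces a uniformly random $j\in\{0,\dots,\ell\}$ and sends stream $j$ through the randomizer. Her contribution at time $t$ is $(\ell+1)/g$ times the sign attached to her term in (2), or $0$ if that term is void. The estimate $\tilde a(t)$ is the sum of the contributions.

**The monitor.** Fix a relative accuracy $\alpha\in(0,1]$. Let $L$ be the least power of two with $2^L>T$, and set
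$$\eta=\frac{\alpha}{3L},\qquad \kappa=\frac\varepsilon5,\qquad R=\Big\lceil2\log\frac{500k}{\alpha\beta}\Big\rceil .$$
The monitor cuts time into *epochs*. The last period of a completed epoch is a *checkpoint*. Within an epoch, periods are numbered from $1$. Let $\tau_i$ be the time of user $i$'s first change since the epoch began, and put
$$\mu(I)=\frac1n\#\{i:\tau_i\in I\}.$$

*Tests.* All users are initially *fresh*. A test has three parameters: an interval $I$ of elapsed periods of the epoch, a threshold $\theta\le1$, and a confidence parameter $\Delta$. The server publicly selects each user, independently, with probability
$$p=\frac{256\,\Delta}{n\kappa^2\theta^2}.$$
A selected user who is fresh and has $\tau_i\in I$ sends a sign of mean $\kappa$, and is never fresh again. Every other selected user sends a fair sign. Let $G$ be the sum of the signs divided by $np\kappa$. The test *accepts* if $G\ge\theta/4$.

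*Chains.* A *window* is a set of levels $W=\{j_0,\dots,j_0+w-1\}\subset\{0,\dots,L-1\}$, where $w$ is a power of two, $w^4\le L$, and $w$ divides $j_0$. To a window we attach a *chain* of stages $r=0,\dots,r_*$, with thresholds
$$\theta_r=2^r\eta w^3/4,\qquad\text{ending at }\ \theta_{r_*}=\eta L/2 .$$
Since $T$ is large, $r_*\ge2$. Put $u_r=w$ if $\theta_r\le\eta w^4/4$, and $u_r=2\theta_r/\eta$ otherwise. This is an integer between $w$ and $L$. Finally, set
$$\Delta_r=3u_{r+1}+r+3\ \ (r<r_*),\qquad \Delta_{r_*}=5L,\qquad N_1=32w,\qquad N_r=32\ \ (r\ge2).$$
Stage $r$ uses the parameters $(\theta_r,\Delta_r)$ and designates some periods as its *marks*. In each period the stages are run in increasing order.

- **Stage 0.** For each $j\in W$, at each multiple $s$ of $2^j$, test $(s-2^j,s]$. The period $s$ is a mark if one of these tests accepts.
- **Stage $r\ge1$.** At each mark $s$ of stage $r-1$, test $(s',s]$. Here $s'$ is the later of two periods: the last mark of stage $r$ before $s$, and the $N_r$-th most recent mark of stage $r-1$ before $s$. A missing mark counts as $0$. The period $s$ is a mark of stage $r$ if the test accepts.

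Each stage discards enough false marks for the next one to look further back, while each change is covered by only a few tests.

*Epochs.* At the start of an epoch, for every allowed size $w$, the server draws $128Rw^3$ windows of that size, independently and uniformly. It runs one chain for each draw. The epoch ends with the first period in which some chain produces a mark of its last stage.

**The monitored estimator.** Run the tree estimator with budget $\varepsilon/2$ and the monitor side by side, with independent coins. In period $t$, publish the value of $\tilde a$ at the latest checkpoint not after $t$. Before the first checkpoint, publish $0$.

**Lemma 1.** *Both estimators are $\varepsilon$-LDP.*

*Proof.* For the tree estimator this is the guarantee of the randomizer. In the monitor, given the public selections and a user's data, at most one of her signs is biased. She therefore sends any given string of $N$ signs with probability between $(1-\kappa)2^{-N}$ and $(1+\kappa)2^{-N}$. We have $(1+\kappa)/(1-\kappa)\le e^{\varepsilon/2}$, and the likelihood ratios of the two parts multiply. ∎

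### 3.2 Main results: minimax rates with and without interaction

Recall that $\lambda=\log(eT/k)$.

**Theorem 1 (Non-interactive protocols).** *Under Assumption 1, for every $n\ge1$,*
$$\mathcal E_{\rm ni}\asymp\min\Big\{n,\ \frac\lambda\varepsilon\sqrt{kn\log\frac T\beta}\Big\}.$$

**Theorem 2 (Interactive protocols).** *Under Assumption 1, for every $n\ge1$,*
$$\mathcal E_{\rm int}\asymp\min\Big\{n,\ \frac\lambda\varepsilon\sqrt{kn\log\frac{\min\{T,K\}}\beta}\Big\},\qquad K=k+\frac{n\varepsilon^2}{\lambda^2}.$$

The theorems can also be read as bounds on the number of users.

**Corollary 1.** *There is an absolute constant $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, the least $n$ for which error $\alpha n$ is achievable has order*
$$\frac{k\lambda^2}{\alpha^2\varepsilon^2}\log\frac T\beta\quad\text{without interaction},\qquad \frac{k\lambda^2}{\alpha^2\varepsilon^2}\log\frac{\min\{T,k/\alpha\}}\beta\quad\text{with interaction}.$$

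### 3.3 Particular case: one change per user

When $k=1$, the count $a(t)$ records how many users have experienced some event by time $t$. Fix $\varepsilon$, $\beta$ and $\alpha\le\alpha_0$. By Corollary 1, tracking this proportion to within $\alpha$ takes $\Theta(\log^3T)$ users without interaction and $\Theta(\log^2T)$ users with it.

## 4 Concluding remarks

The table summarizes the bounds on the error, up to constants and to the trivial bound $n$.

| Setting | Upper bound | Lower bound |
|---|---|---|
| Non-interactive, [18] and [19] | $\varepsilon^{-1}\log T\,\sqrt{kn\log(T/\beta)}$ | $\varepsilon^{-1}\sqrt{kn\log(T/k)}$ |
| Non-interactive, Theorem 1 | $\varepsilon^{-1}\lambda\sqrt{kn\log(T/\beta)}$ | matching |
| Interactive, Theorem 2 | $\varepsilon^{-1}\lambda\sqrt{kn\log(\min\{T,K\}/\beta)}$ | matching |

If $k$ or $n\varepsilon^2$ is at least a fixed power of $T$, interaction gains only a constant factor. When the horizon is much longer, it gains a factor of up to $\sqrt{\log T}$. The monitor achieves this with $O(\log\log T)$ rounds of communication per period.

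We have not optimized the constants, and we treat only pure privacy with $\varepsilon\le1$. Both lower bounds use the fact that messages cannot depend on future data. They make no claim about the offline problem, in which users see their whole sequence before speaking.

# Appendix

## A Preliminary results

### A.1 Some tools

We use three classical facts.

*Hilbert's inequality* [12, Chapter IX] states that, for real numbers $y_v$,
$$\sum_{u\ge0}\Big(\sum_{v\ge0}\frac{|y_v|}{u+v+1}\Big)^2\le\pi^2\sum_{v\ge0}y_v^2.\tag{3}$$

*The Dvoretzky–Kiefer–Wolfowitz inequality* [17] states that the empirical distribution function of $n$ i.i.d. variables is uniformly within $y$ of its mean, except with probability $2e^{-2ny^2}$.

For the third, let $\iota$ be a random index, and let $A_\iota$ be events with $P_\iota(A_\iota)\ge1/2$ and $\mathbb E\,Q_\iota(A_\iota)\le\delta$. Data processing and convexity of the Kullback–Leibler divergence give
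$$\mathbb E\,{\rm KL}(P_\iota\|Q_\iota)\ge\tfrac12\log\tfrac1{4\delta}.\tag{4}$$

**Lemma 2.** *For each fixed $t$ and $\delta\in(0,1)$,*
$$\mathbb P\Big(|\tilde a(t)-a(t)|>C\frac\lambda\varepsilon\sqrt{kn\log(2/\delta)}\Big)\le\delta .$$

**Lemma 3.** *Consider a finite adapted sequence of events whose conditional probabilities given the past always sum to at most $\rho$. The probability that at least $N$ of them occur is at most $e^{(e-1)\rho-N}$.*

### A.2 An information inequality

Let $m=\lceil k/2\rceil$. Take integers $M,D\ge1$ such that $B=M(2D-1)$ satisfies $mB\le T$, and take $0<\gamma\le1/(2M)$. Cut the first $mB$ periods into $m$ *blocks*, each made of $M$ *cells* of $2D-1$ periods. The last $D$ periods of each cell are called *sites*, so there are $mMD$ sites.

Write $H_u=\sum_{v=1}^u1/v$, with $H_0=0$. To a site $t$ we attach the probability distribution
$$h_t(\tau)=\frac{1}{H_D\,(t-\tau+1)},\qquad t-D<\tau\le t,$$
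which is supported in the cell of $t$.

A *configuration* $S$ is a set of sites with at most one site in each cell. Given $S$, a user draws independently, for each block $b$, a time $\sigma_b$ that is either a period of the block or $\infty$. Its law is
$$\mathbb P(\sigma_b=\tau)=\frac1{4B}+\gamma\sum_{t\in S}h_t(\tau)\qquad\text{for $\tau$ in block $b$},$$
so that $\mathbb P(\sigma_b=\infty)\ge1/4$. She sets $x(s)=\mathbf 1\{s\ge\sigma_b\}$ for $s$ in block $b$, and keeps $x$ constant after period $mB$. This sequence has at most $2m-1\le k$ changes.

Let $P_S$ be the law of the execution when the users' sequences are i.i.d. of this form. Let $P_S^t$ be the law of $Z_t$, and put $F_S(s)=\mathbb P(x(s)=1)$. Denote by $V(S)$ the set of sites in the cells that $S$ leaves empty. For $t\in V(S)$ write $S+t=S\cup\{t\}$. Then
$$F_{S+t}(s)-F_S(s)=\begin{cases}0,&s\le t-D,\\ \gamma\,(1-H_{t-s}/H_D),&t-D<s\le t.\end{cases}\tag{5}$$

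**Proposition 1.** *For every $\varepsilon$-LDP protocol and every configuration $S$,*
$$\frac1{mMD}\sum_{t\in V(S)}{\rm KL}(P^t_S\,\|\,P^t_{S+t})\le\frac{500\,n\varepsilon^2\gamma^2}{mH_D^2}.$$
*If the protocol is non-interactive, the same bound holds with ${\rm KL}(P^t_{S+t}\|P^t_S)$ in place of ${\rm KL}(P^t_S\|P^t_{S+t})$.*

### A.3 Technical results on the monitor

In this subsection we assume, for a large absolute constant $C_0$, that
$$\frac k{\alpha\beta}<\sqrt T,\qquad n\ge C_0\,\frac{k\lambda^2}{\alpha^2\varepsilon^2}\log\frac k{\alpha\beta}.\tag{6}$$
In particular $L\asymp\lambda\asymp\log T$ and $\beta>T^{-1/2}$.

**Lemma 4.** *In every execution, each test has $p\le1/10$. For each user $i$, the sum of $p$ over all tests with $\tau_i\in I$, in all epochs, is at most $1/10$.*

Given the past, the mean of the statistic $G$ is the fraction of users who are fresh and have $\tau_i\in I$. Call a test *faulty* if $G$ deviates from this mean by at least $\theta/8$. Let $\mathcal F$ be the following event: for every possible start of an epoch and every interval $I$ with $\mu(I)\ge\eta/4$, at least half of the users with $\tau_i\in I$ stay fresh until the end of the protocol.

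All thresholds are at least $\eta/4$. A test that is not faulty therefore satisfies
$$\text{it accepts}\ \Rightarrow\ \mu(I)>\theta/8,\qquad\text{and, on }\mathcal F,\quad \mu(I)\ge\theta\ \Rightarrow\ \text{it accepts}.\tag{7}$$

**Lemma 5.** *Given the past, a test is faulty with probability at most $2e^{-\Delta}$. Moreover, $\mathbb P(\mathcal F^c)\le\beta/5$.*

Now fix the start of an epoch. Its *deadline* is the first $t$ with $\mu((0,t])\ge\alpha$, if there is one. Put
$$t_j=2^j\lfloor t/2^j\rfloor,\qquad \nu_j=\mu((t_{j+1},t_j]).$$
Then $\nu_j=0$ for $j\ge L$, and $\sum_j\nu_j\ge\alpha$. Call a level $j<L$ *regular* if
$$\nu_j+\dots+\nu_{j+u-1}\ge\eta u\qquad\text{for all }1\le u\le L .$$
Call a window $W$ *heavy* if the sum of $\nu_j$ over its regular levels is at least $\eta|W|^4$.

**Lemma 6.** *If the deadline exists, then $\sum_{W\text{ heavy}}|W|^4\ge L/16$.*

**Lemma 7.** *In the chain of a heavy window, one can designate certain tests as critical, according only to their stage and time, so that the following holds.*

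1. *In every execution, the sum of $2e^{-\Delta}$ over the critical tests is at most $1/10$.*
2. *On $\mathcal F$, if no critical test and no last-stage test of the chain is faulty, then the epoch ends no later than its deadline.*

## B Proof of main results

### B.1 Upper bounds

The constant estimate $0$ has error $n$. Lemma 2 with $\delta=\beta/T$ and a union bound give the upper bound in Theorem 1. For Theorem 2 we need the following.

**Proposition 2.** *Let $0<\alpha\le1$ and $n\ge C_0k\lambda^2\alpha^{-2}\varepsilon^{-2}\log(k/(\alpha\beta))$. Then $\mathcal E_{\rm int}\le2\alpha n$.*

*Proof.* If $k/(\alpha\beta)\ge\sqrt T$, then $\log(T/\beta)\le3\log(k/(\alpha\beta))$ and the tree estimator suffices. Otherwise (6) holds, and we use the monitored estimator. We consider four events, each of which fails with probability at most $\beta/5$.

(i) *The event $\mathcal F$.* This is covered by Lemma 5.

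(ii) *No last-stage test is faulty.* An epoch has at most $256RL$ chains, and each chain performs at most one last-stage test per period. The failure probability is thus at most $512\,RLT\,e^{-5L}$. This is below $\beta/5$, because $R\le C\log T$, $e^L>T$ and $\beta>T^{-1/2}$.

(iii) *Each of the first $\lfloor48k/\alpha\rfloor+1$ epochs that has a deadline contains a chain with a heavy window and no faulty critical test.* Condition on the past at the start of such an epoch. By Lemma 6, the expected number of heavy draws is
$$\sum_{W\text{ heavy}}128R|W|^3\cdot\frac{|W|}L\ge8R .$$
By Chernoff's bound, there are at least $R$ heavy draws except with probability $e^{-3R}$. Fix $R$ of the corresponding chains. Lemmas 3, 5 and 7 show that they contain $R$ or more faulty critical tests with probability at most $e^{(e-1)R/10-R}$. The total failure probability for the epoch is at most $2e^{-R/2}\le\alpha\beta/(250k)$. We sum this over at most $49k/\alpha$ epochs.

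(iv) *At each of the first $\lfloor48k/\alpha\rfloor$ checkpoints, $|\tilde a-a|\le\alpha n$.* For fixed data, the checkpoints are independent of $\tilde a$. We condition on them and apply Lemma 2 with $\delta=\alpha\beta/(240k)$, taking $C_0$ large enough.

Suppose that all four events hold. By (ii) and (7), a completed epoch contains more than $n\theta_{r_*}/8=\alpha n/48$ changes. There are at most $kn$ changes in all, so at most $48k/\alpha$ epochs are completed. Hence (iii) and (iv) cover the whole execution.

By Lemma 7, no epoch goes past its deadline. At any period, fewer than $\alpha n$ users have therefore changed since the latest checkpoint, or since time $0$ if there is none. Together with (iv), this bounds the error by $2\alpha n$. ∎

*Upper bound in Theorem 2.* If $K\ge T$, use Theorem 1. Otherwise put
$$\alpha=\sqrt{C_0}\;\frac\lambda\varepsilon\sqrt{\frac{k\log(K/\beta)}n}.$$
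If $\alpha>1$, the trivial bound $n$ suffices. If $\alpha\le1$, then $k/\alpha\le\sqrt{k\cdot n\varepsilon^2/\lambda^2}\le K$, so Proposition 2 applies. ∎

### B.2 Lower bounds

Let $\Lambda=\log(T/\beta)$ for Theorem 1 and $\Lambda=\log(\min\{T,K\}/\beta)$ for Theorem 2. In both cases $\Lambda\ge\log(k/\beta)>1$. Set
$$\gamma=c_1\min\Big\{1,\frac\lambda\varepsilon\sqrt{\frac{k\Lambda}n}\Big\},$$
where $c_1\le1/200$ is a small absolute constant. It is chosen before $T_0$.

**Step 1: very few users.** Let $n'=\min\{n,\lfloor\frac12\log(T/\beta)\rfloor\}$, and suppose that some protocol has error less than $n'/2$. Let $A_t$ be the event that the estimate first exceeds $n'/2$ at time $t$.

If $n'$ users switch to $1$ at time $t$ and all others stay at $0$, then $A_t$ has probability at least $3/4$. By group privacy, it has probability at least $\frac34e^{-n'}$ on the all-zero input. On that input, the disjoint events $A_t$ have total probability at most $\beta$. Thus $e^{n'}\ge3T/(4\beta)$, which contradicts $e^{n'}\le\sqrt{T/\beta}$.

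The error is therefore at least $n'/2$. This proves both lower bounds when $n\le100c_1^{-2}\log(T/\beta)$. From now on $n$ is larger than this, and we suppose for contradiction that some protocol has error $\gamma n/10$.

**Step 2: from counts to means.** We claim that $n\gamma^2\ge100\Lambda$. If $\gamma=c_1$, this follows from the lower bound on $n$. Otherwise $n\gamma^2\ge c_1^2k\lambda\Lambda\ge c_1^2\Lambda\log T$, and $T\ge T_0$.

Apply the Dvoretzky–Kiefer–Wolfowitz inequality in each block. It shows that $a/n$ is uniformly within $\gamma/10$ of $F_S$, except with probability $2me^{-2\Lambda}\le\beta$. Hence, for every configuration $S$,
$$P_S\big(|\hat a(s)/n-F_S(s)|\le\gamma/5\ \text{ for all }s\le mB\big)\ge1-2\beta\ge\tfrac12.\tag{8}$$

Let $B_0=\lfloor T/m\rfloor\ge T/(2m)$. We choose
$$M=1\ \text{ for Theorem 1},\qquad M=\min\{\lfloor1/(2\gamma)\rfloor,\lfloor\sqrt{B_0}\rfloor\}\ \text{ for Theorem 2},$$
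and $D=\lceil\lfloor B_0/M\rfloor/2\rceil$ in both cases. Then $B\le B_0$ and $D\ge\sqrt{B_0}/4$, so $H_D\ge\max\{1,\log D\}\ge c\lambda$. The right-hand side in Proposition 1 is therefore at most
$$C_1c_1^2\Lambda,\tag{9}$$
where $C_1$ does not depend on $c_1$.

**Step 3: proof of Theorem 1.** Let $\zeta$ be the first $s\le mB$ with $\hat a(s)/n>F_\emptyset(s)+\gamma/2$, and let $\zeta=\infty$ if there is none. Let $d_0$ be the number of integers $u\ge0$ with $H_u<0.7H_D$. Since $H_u\ge\log(u+1)$ and $H_D\le\log(eD)$, we have $d_0\le3D^{0.7}$. For a site $t$, define
$$A_t=\{t-d_0<\zeta\le t\}.$$
This event is determined by $Z_t$.

Take $S=\{t\}$ and work on the event in (8). By (5), $\zeta\le t$ and $F_{\{t\}}(\zeta)-F_\emptyset(\zeta)>0.3\gamma$. Using (5) again, $H_{t-\zeta}<0.7H_D$. Hence $P_{\{t\}}(A_t)\ge1/2$.

Under $P_\emptyset$, the time $\zeta$ is finite with probability at most $2\beta$, and at most $d_0$ of the events $A_t$ occur together. Since $mD\ge T/4$, the average of $P_\emptyset(A_t)$ over the sites is at most
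$$\frac{2\beta d_0}{mD}\le6\beta\,(T/4)^{-0.3}.$$
By (4), the average of ${\rm KL}(P^t_{\{t\}}\|P^t_\emptyset)$ is at least
$$\frac12\log\frac{(T/4)^{0.3}}{24\beta}\ge\frac\Lambda{10}.$$
For small $c_1$, this contradicts the non-interactive part of Proposition 1 and (9). ∎

**Step 4: proof of Theorem 2.** Let $S'$ be a random configuration. Independently, each cell is empty with probability $1/2$ and otherwise contains a uniform site. Let $t$ be a uniform site and $\mathcal C$ its cell. Let $S$ have the law of $S'$ conditioned on $\mathcal C$ being empty. This conditioning costs a factor of $2$, so Proposition 1 and (9) give
$$\mathbb E\,{\rm KL}(P_S^t\|P_{S+t}^t)\le2C_1c_1^2\Lambda.\tag{10}$$

Let $A$ be the event that $|\hat a(s)/n-F_S(s)|\le\gamma/5$ for all $s\le t$. It is determined by $Z_t$, and $P_S(A)\ge1/2$ by (8). On $A$, by (5), the first period at which $\hat a/n$ is more than $\gamma/5$ away from $F_{S+t}$ lies in $\mathcal C$.

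Given $\mathcal C$, the configuration $S+t$ has the law of $S'$ conditioned on $\mathcal C$ being occupied. For fixed $S'$, the events "the first deviation from $F_{S'}$ lies in a given cell" are disjoint. By (8), their total $P_{S'}$-probability is at most $2\beta$. As $\mathcal C$ is uniform among $mM$ cells, we get $\mathbb E\,P_{S+t}(A)\le4\beta/(mM)$. Then (4) gives
$$\mathbb E\,{\rm KL}(P_S^t\|P_{S+t}^t)\ge\frac12\log\frac{mM}{16\beta}.\tag{11}$$

It remains to bound $mM$ from below. We have $mM\ge\min\{\sqrt T/3,\ k/(8\gamma)\}$ and
$$\Big(\frac k\gamma\Big)^2=c_1^{-2}\max\Big\{k^2,\frac{kn\varepsilon^2}{\lambda^2\Lambda}\Big\}\ge\frac K{2c_1^2\Lambda}.$$
Hence $(mM)^2\ge\min\{T/9,\ K/(128c_1^2\Lambda)\}$. Using $T\ge T_0$, $c_1\le1/200$ and $\log\Lambda\le\Lambda/2$, the right-hand side of (11) is at least $\Lambda/10$. For small $c_1$ this contradicts (10). ∎

### B.3 Proof of Corollary 1

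Sufficiency follows from Theorem 1 and Proposition 2.

For necessity, let $c$ be the constant in the lower bounds of the two theorems, and take $\alpha_0<\min\{c,c^2\}$. Error $\alpha n$ then forces $n\ge c^2k\lambda^2\Lambda/(\alpha^2\varepsilon^2)$. This is the claim in the non-interactive case. In the interactive case it also gives $K\ge c^2k/\alpha^2\ge k/\alpha$, and hence $\Lambda\ge\log(\min\{T,k/\alpha\}/\beta)$. ∎

## C Proof of preliminary results

### C.1 Proof of Lemmas 2 and 3

By (2), the contribution of user $i$ to $\tilde a(t)$ has mean $x_i(t)$. The contributions are independent and bounded by $(\ell+1)/g\le C\lambda\sqrt k/\varepsilon$. Hoeffding's inequality gives Lemma 2.

For Lemma 3, call the events $A_j$. The process
$$\exp\sum_{j\le J}\big(\mathbf 1_{A_j}-(e-1)\,\mathbb P(A_j\mid\text{past})\big)$$
is a supermartingale in $J$. Markov's inequality gives the claim. ∎

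### C.2 Proof of Proposition 1

Below, $\mathbb E$ denotes expectation under $P_S$, and $\mathbb E_x$ averages over one sequence $x$ drawn according to $S$.

**Step 1: martingales.** Fix a user $i$ and put
$$f(s;x)=\frac{q_i(Z_s\mid x)}{\mathbb E_{x'}\,q_i(Z_s\mid x')}\in[e^{-\varepsilon},e^\varepsilon].$$
By (1), this is the likelihood ratio on $Z_s$, with respect to $P_S$, of the execution in which user $i$ holds $x$. It is therefore a martingale in $s$. For a period $\tau$ in block $b$, define
$$f_{b,\tau}(s)=\mathbb E_x[f(s;x)\mid\sigma_b=\tau],\qquad Y_\tau(s)=f_{b,\tau}(s)-f_{b,\infty}(s),$$
where $f_{b,\infty}$ is defined in the same way with $\sigma_b=\infty$.

Each $Y_\tau$ is a martingale. Moreover, $Y_\tau(s)=0$ for $s<\tau$. Indeed, for given values of the other $\sigma_{b'}$, the sequences with $\sigma_b=\tau$ and $\sigma_b=\infty$ agree before time $\tau$.

Passing from $S$ to $S+t$ moves mass $\gamma$ from $\infty$ to the distribution $h_t$. By (1),
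$$\frac{dP^t_{S+t}}{dP^t_S}=\prod_{i=1}^n\varrho_{i,t},\qquad \varrho_{i,t}=1+\gamma\sum_\tau h_t(\tau)Y_\tau(t),$$
where $Y_\tau$ is the martingale of user $i$. Each $\varrho_{i,t}$ has mean $1$. It is an average of values of $f(t;\cdot)$, so it lies in $[1/e,e]$. On this interval $y-1-\log y\le(y-1)^2$. Hence
$${\rm KL}(P^t_S\|P^t_{S+t})=\sum_i\mathbb E[-\log\varrho_{i,t}]\le\sum_i\mathbb E(\varrho_{i,t}-1)^2.\tag{12}$$

For a non-interactive protocol, the $\varrho_{i,t}$ are conditionally independent given the seed, with conditional mean $1$. In that case
$${\rm KL}(P^t_{S+t}\|P^t_S)=\sum_i\mathbb E[\varrho_{i,t}\log\varrho_{i,t}]\le\sum_i\mathbb E(\varrho_{i,t}-1)^2.\tag{13}$$

**Step 2: one cell.** Let $\xi_\tau(s)=Y_\tau(s)-Y_\tau(s-1)$, which vanishes for $s<\tau$. For a site $t$ in an empty cell $\mathcal C$, orthogonality of martingale increments gives
$$\mathbb E(\varrho_{i,t}-1)^2\le\frac{\gamma^2}{H_D^2}\sum_{s\le t}\mathbb E\Big(\sum_{\tau\in\mathcal C,\ \tau\le s}\frac{|\xi_\tau(s)|}{(t-s)+(s-\tau)+1}\Big)^2 .$$
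Sum over the sites of $\mathcal C$. For each fixed $s$, apply (3) with $u=t-s$ and $v=s-\tau$. This yields
$$\sum_{t\text{ site of }\mathcal C}\mathbb E(\varrho_{i,t}-1)^2\le\frac{\pi^2\gamma^2}{H_D^2}\sum_{\tau\in\mathcal C}\sum_{s\le T}\mathbb E\,\xi_\tau(s)^2=\frac{\pi^2\gamma^2}{H_D^2}\sum_{\tau\in\mathcal C}\mathbb E\,Y_\tau(T)^2.\tag{14}$$

**Step 3: all blocks share one privacy budget.** Fix the transcript. As a function of the independent variables $\sigma_1,\dots,\sigma_m$, the quantity $f(T;x)$ has mean $1$ and variance at most $(e^\varepsilon-1)^2\le3\varepsilon^2$. The variables $f_{b,\sigma_b}(T)-1$ are its centered projections on the single coordinates, and they are orthogonal. Therefore
$$\sum_b\mathbb E_x\big(f_{b,\sigma_b}(T)-1\big)^2\le3\varepsilon^2 .$$
Each period of block $b$ has probability at least $1/(4B)$, and $\infty$ has probability at least $1/4$. It follows that
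$$\frac1B\sum_{\tau\in\text{block }b}Y_\tau(T)^2\le\frac2B\sum_{\tau\in\text{block }b}\big(f_{b,\tau}(T)-1\big)^2+2\big(f_{b,\infty}(T)-1\big)^2\le8\,\mathbb E_x\big(f_{b,\sigma_b}(T)-1\big)^2 .$$
Summing over the blocks gives $\sum_\tau Y_\tau(T)^2\le24B\varepsilon^2\le48MD\varepsilon^2$.

Insert this in (14), summed over the empty cells, and then use (12) or (13). The proposition follows because $48\pi^2<500$. ∎

### C.3 Proof of Lemma 4

Fix a period of an epoch and a chain of size $w$. The period lies in at most $w$ intervals tested at stage $0$. At stage $r\ge1$, it lies in $(s',s]$ only if $s$ is one of the next $N_r$ marks of stage $r-1$, counting from that period. The sum of $p$ over the tests of the chain that cover the period is thus at most $256\,\Gamma_w/(n\kappa^2)$, where
$$\Gamma_w=\frac{w\Delta_0}{\theta_0^2}+\sum_{r=1}^{r_*}\frac{N_r\Delta_r}{\theta_r^2}.$$

We claim that $\Gamma_w\le C/(\eta^2w^4)$.

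- Since $u_1,u_2\le8w$, stages $0$ and $1$ contribute at most $Cw^2/\theta_0^2=C'/(\eta^2w^4)$.
- For $2\le r<r_*$, we have $\Delta_r\le3w+r+3+(12\theta_r/\eta)\mathbf 1\{\theta_r>\eta w^4/8\}$. The thresholds grow geometrically, so these stages contribute at most $Cw/\theta_0^2+C/(\eta^2w^4)$.
- The last stage contributes $C/(\eta^2L)$, and $L\ge w^4$.

This proves the claim.

Sum over the $128Rw^3$ chains of each size and over the powers of two $w$. For each period, the tests that cover it have a total $p$ of at most
$$\frac{CR}{n\kappa^2\eta^2}\sum_w\frac1w\le\frac{C'RL^2}{n\varepsilon^2\alpha^2}.$$
This also bounds each single $p$. A user can have $\tau_i\in I$ only in an epoch during which she changes, and there are at most $k$ such epochs. By (6), the total is at most $1/10$ when $C_0$ is large. ∎

### C.4 Proof of Lemma 5

Given the past, the users' terms in a test are independent, take values in $\{-1,0,1\}$, and have second moment $p$. Let $y=np\kappa\theta/8$, so that $y\le np$. By Bernstein's inequality, the probability of a fault is at most
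$$2\exp\Big(-\frac{y^2}{2np+4y/3}\Big)\le2\exp\Big(-\frac{y^2}{4np}\Big)=2e^{-\Delta}.$$

Now fix a set $U$ of users. By Lemma 4, the conditional probabilities of the events "user $i\in U$ loses freshness at this test" sum to at most $|U|/10$. By Lemma 3, at least half of $U$ stays fresh except with probability $e^{-|U|/4}$.

The event $\mathcal F$ involves at most $T^3$ sets of users. They are determined by the data, and each has size at least $\eta n/4$. By (6), $\eta n\ge cC_0\log T$. Hence $\mathbb P(\mathcal F^c)\le T^3e^{-\eta n/16}\le1/T\le\beta/5$. ∎

### C.5 Proof of Lemma 6

We begin with a discrete form of the rising sun lemma. Take the smallest irregular level $j$ not yet covered. Cover it by an interval $[j,j+u)$, with $u\le L$, whose $\nu$-mass is less than $\eta u$. Repeat until all irregular levels are covered.

The intervals obtained are disjoint and lie in $[0,2L)$, so the irregular levels carry mass at most $2\eta L$. The regular levels therefore carry mass at least $\alpha-2\eta L=\eta L$.

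If a window of the largest allowed size is heavy, we are done, since its size satisfies $w^4>L/16$. Suppose that none is. Every regular level has $\nu_j\ge\eta$, so it forms a heavy window of size one and lies in a maximal heavy window $W$. The window of size $2|W|$ that contains $W$ is not heavy. Hence the regular levels in $W$ carry mass less than $16\eta|W|^4$. Summing over the maximal heavy windows gives $\eta L\le16\eta\sum|W|^4$. ∎

### C.6 Proof of Lemma 7

**Step 1: a target period.** Let $W=\{j_0,\dots,j_0+w-1\}$ be heavy. Let $j$ be its smallest regular level with $\nu_j\ge\eta w^3/2$, which exists by averaging. The regular levels of $W$ below $j$ carry less than $\eta w^4/2$, so
$$\nu_j+\dots+\nu_{j+w-1}\ge\eta w^4/2 .$$
Put $t^*=t_j$, which is not later than the deadline. By the last inequality, the regularity of $j$ and the definition of $u_r$,
$$\mu\big((t_{j+u_r},t^*]\big)\ge2\theta_r\qquad(0\le r\le r_*).$$

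Let $J_r=[y_r,t^*]$ be the shortest interval ending at $t^*$ with $\mu(J_r)\ge2\theta_r$. These intervals increase with $r$, and they satisfy
$$|J_r|\le2^{j+u_r},\qquad\mu\big((y_r,t^*]\big)<2\theta_r.\tag{15}$$

**Step 2: critical tests.** Call a test of stage $r<r_*$ *critical* if it is performed at a time in $J_{r+1}$. The chain performs tests only at multiples of $2^{j_0}$, and at most $w$ of them per stage and period. By (15), stage $r$ has at most
$$w\,2^{w-1+u_{r+1}}\le8^{u_{r+1}}$$
critical tests. Since $u_{r+1}\ge1$, the sum of $2e^{-\Delta}$ over the critical tests is at most
$$\sum_{r\ge0}2\cdot8^{u_{r+1}}e^{-3u_{r+1}-r-3}\le\frac1{10}.$$
This proves the first assertion.

For the second, assume that $\mathcal F$ holds and that no critical or last-stage test is faulty. We may also assume that the epoch has not ended before $t^*$.

**Step 3: there are few marks.** We claim that, for $1\le r\le r_*$, the interval $J_r$ contains at most $N_r$ marks of stage $r-1$.

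Suppose first that $r\ge2$. By (7), each such mark comes from an interval of mass greater than $\theta_{r-1}/8$, and this interval starts after the previous mark of the same stage. The intervals are therefore disjoint, and all but the first lie in $(y_r,t^*]$. By (15), that set has mass less than $4\theta_{r-1}$. So there are at most $32$ marks.

For $r=1$, the same argument applies separately to each of the $w$ levels of stage $0$. It gives at most $32w$ marks.

**Step 4: a mark survives every stage.** We show by induction that $J_r$ contains a mark of stage $r$.

The interval $(t_{j+1},t_j]$ has mass $\nu_j\ge2\theta_0$. It is thus nonempty and equal to $(t^*-2^j,t^*]$. Stage $0$ tests it and accepts by (7). So $t^*\in J_0$ is a mark of stage $0$.

Now let $s\in J_{r-1}$ be a mark of stage $r-1$. If $J_r$ contains a mark of stage $r$ before $s$, there is nothing to prove. Otherwise, by Step 3, both periods in the definition of $s'$ are earlier than $y_r$. The interval tested at time $s$ then contains $[y_r,s]$. By (15),
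$$\mu([y_r,s])=\mu(J_r)-\mu\big((s,t^*]\big)>2\theta_r-2\theta_{r-1}=\theta_r .$$
This test is critical or belongs to the last stage, so it accepts by (7). Hence $s\in J_r$ is a mark of stage $r$.

For $r=r_*$ we obtain a last-stage mark at a time not later than $t^*$, and this mark ends the epoch. ∎
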